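\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\uHom}[1]{\underline{\Hom}_{#1\textrm{-}\mathrm{gp}}}

\title{Hom spaces for non-affine group schemes}
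\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner proved that the functor of homomorphisms $G\to H$ between smooth affine group schemes is representable when $G$ locally has an open cell. We find optimal hypotheses over an excellent base, assuming neither smoothness nor affineness. We determine the targets $H$ for which the functor is representable when $G=\Gm$, and then the flat sources $G$ for which it is representable for all such targets. For a fixed pair in which $G$ has connected fibers, representability can be tested on one-dimensional complete local rings. We show that this test fails for disconnected groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Groups over a base}

Let $G$ and $H$ be group schemes over a scheme $S$, always assumed separated and finitely presented. If $G$ is not proper, then the theory of Hilbert schemes does not provide a moduli space for the homomorphisms $G\to H$, and any such space owes its existence to the group laws. Over a field, Cotner \cite[Theorem 1.1]{Cot} showed that $\uHom{S}(G,H)$ is a scheme whenever $G^0$ has no quotient $\Ga$, with no condition on $H$. Over a general base, the theorems recalled below need much stronger hypotheses on $G$, and they need $H$ to be affine. Some condition on $H$ is unavoidable: $\uHom{S}(\Gm,H)$ is not representable if $H$ is an elliptic curve with multiplicative reduction \cite[IX, 7.4]{SGA3}. The problem of finding optimal conditions on $G$ and $H$ is raised in \cite[\S5]{Cot}.

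Our answer uses the following terms. A \emph{test ring} is a complete DVR $R$ over $S$ with algebraically closed residue field $k$; its fraction field is $K$. If $G$ is a group scheme over an algebraically closed field, then $G_\aff$ is its largest smooth connected affine subgroup, and $a(G)=\dim G-\dim G_\aff$ is its \emph{abelian rank}. Over other fields, $a(G)$ is computed over an algebraic closure.

We say that $H$ has \emph{no toric degeneration} if, for every test ring $R$, every torus of $H_k$ lying in the closure of $H_K$ in $H_R$ also lies in the closure of the image of $(H_{\ov K})_\aff$. This holds if $H$ has affine fibers, or has no tori in its fibers, or is flat with locally constant abelian rank (Lemma~\ref{lemma:cochar}).

If $G$ is flat over a test ring $R$, a \emph{phantom cover} of $G$ is a homomorphism $G'\to G$ which is an isomorphism on special fibers, where $G'$ is flat and pure over $R$. Purity is recalled in Section~\ref{ss:purity}; here it means that every irreducible component of $G'$ meets the special fiber.

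\begin{theorem}\label{theorem:main}
Let $S$ be an excellent scheme, and let $G$ and $H$ be $S$-group schemes with $G$ flat. Consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is pure.
\item The abelian rank of the fibers of $G$ is locally constant.
\item $(G_{\ov s})_\aff$ is generated by tori for every $s\in S$.
\item For every test ring $R$, every phantom cover of $G_R$ is an isomorphism.
\end{enumerate}
Then:
\begin{enumerate}
\item $\uHom{S}(\Gm,H)$ is an algebraic space if and only if $H$ has no toric degeneration.
\item If $G$ satisfies \textup{(a)--(d)} and $H$ has no toric degeneration, then $\uHom{S}(G,H)$ is a separated algebraic space, locally of finite type over $S$. It is a scheme if $G$ is smooth with connected fibers.
\item If one of \textup{(a)--(d)} fails, then there are a test ring $R$ and a flat $R$-group scheme $H'$ of constant abelian rank such that $\uHom{R}(G_R,H')$ is not an algebraic space.
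\end{enumerate}
\end{theorem}

Conditions (a)--(d) are stable under base change. They therefore characterize the flat groups whose Hom functors are universally representable for the same targets as those of $\Gm$. The closest earlier results over a base are the following.
\begin{enumerate}
\item Grothendieck \cite[XI, 4.2]{SGA3} and Demazure \cite[XXIV, 7.2.3]{SGA3} treat $G$ of multiplicative type and $G$ reductive, respectively, with $H$ smooth and affine.
\item Romagny \cite{Rom} treats successive extensions of reductive groups and proper flat groups, with $H$ affine.
\item Cotner \cite[Theorem 1.3]{Cot} treats smooth affine $G$ having an open cell fpqc-locally on $S$, with $H$ smooth and affine. A more flexible sufficient condition, for the same targets, is \cite[Theorem 3.10]{Cot}.
\end{enumerate}
In positive characteristic, (c) is equivalent to Cotner's hypothesis on the geometric fibers. In characteristic $0$ it is strictly stronger: it excludes the universal vector extension of an elliptic curve, whose Hom functors over a field are representable by \cite{Bri}.

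There is also a criterion which involves only the fibers and is valid over every base. By a \emph{Cartan subgroup} we mean the centralizer of a maximal torus.

\begin{theorem}\label{theorem:cartan}
Let $S$ be any scheme. Let $G$ be a smooth $S$-group scheme with connected fibers and locally constant abelian rank, such that the Cartan subgroups of its geometric fibers are semi-abelian. Let $H$ be an $S$-group scheme which has affine fibers or is flat with locally constant abelian rank. Then $\uHom{S}(G,H)$ is a separated $S$-scheme, locally of finite presentation.
\end{theorem}

An open cell forces the Cartan subgroups to be tori, so this contains the representability assertion of \cite[Theorem 1.3]{Cot}. We do not address the further assertion made there about affineness of components.

\subsection{A fixed pair of groups}

A group violating (a)--(d) can still have a representable Hom functor for particular targets. The next theorem covers such pairs. Over a complete noetherian local ring $(B,\fm)$, a \emph{formal homomorphism} is a compatible system of homomorphisms over the rings $B/\fm^n$. It is \emph{algebraic} if it comes from a homomorphism over $B$.

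\begin{theorem}\label{theorem:pair}
Let $S$ be excellent, and let $G$ and $H$ be $S$-group schemes with $G$ flat and pure. Suppose that for each $s\in S$ of positive residue characteristic, either $G_s$ is connected or $G^0_{\ov s}$ has no quotient $\Ga$. Then $\uHom{S}(G,H)$ is an algebraic space if and only if every formal homomorphism from $G$ to $H$ over a one-dimensional complete noetherian local $S$-algebra is algebraic.
\end{theorem}

One would like to remove the hypothesis on the fibers. Example~\ref{example:comb} shows that this is impossible, even for smooth affine groups over an affine line.

\subsection{Outline of the proofs}

From \cite{Cot} we take the idea of controlling a homomorphism through finitely many tori which generate its source. We do not use it to embed $\uHom{S}(G,H)$ into a known scheme. Instead we verify Artin's axioms, in three steps.
\begin{enumerate}
\item Lifting a homomorphism across a square-zero extension amounts to splitting an affine homomorphism $E\to G$. Together with a countability argument, this reduces effectivity to dimension one (Proposition~\ref{prop:dim-one}).
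\item The splittings of $E\to G$ over varying fields form a bounded family (Lemma~\ref{lemma:bounded}). This gives openness of versality.
\item Over a test ring, every formal homomorphism becomes algebraic on a phantom cover (Theorem~\ref{theorem:phantom}). Tori and Grothendieck's existence theorem show that the Zariski closure of the formal graph has the dimension of $G$. A dilatation turns this closure into the required cover.
\end{enumerate}
Necessity of (a)--(d) is proved by constructing a bad target in each case.

\subsection{Notation and conventions}

\emph{Representable} means representable by an algebraic space. Complete local rings are noetherian, and a hat denotes completion along the closed fiber. The letter $t$ denotes a uniformizer of a test ring $R$. A \emph{finite extension} of $R$ is its integral closure in a finite extension of $K$, which is again a test ring.

If $X$ is an algebraic space and $B$ is a complete local ring, then $X(B)=\varprojlim X(B/\fm^n)$ \cite[Tag 07X8]{Stacks}. Thus representability of a Hom functor implies that every formal homomorphism has a unique algebraization.

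\section{Generalities}

This section records the facts about purity and about algebraic groups that will be used later.

\subsection{Purity and closures}\label{ss:purity}

A flat finitely presented $S$-scheme is \emph{pure} if, over each henselization of $S$, every associated point of every fiber specializes into the closed fiber. Purity is stable under base change \cite[I, 3.3.3, 3.3.7]{RG}. Group schemes over a field are Cohen--Macaulay, so for them only generic points matter. In particular, flat group schemes with connected fibers are pure.

Let $Y$ be flat and pure over a complete local ring. Every open neighborhood of the closed fiber is then fiberwise dense and schematically dense. Hence $Y$ is the only closed subscheme through which $\Spec\wh\sO_{Y,y}$ factors for all closed points $y$ of the closed fiber. In particular, a morphism from $Y$ to a separated scheme is determined by its completion. We refer to this as \emph{uniqueness}.

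The \emph{closure} of a family of morphisms to a scheme is the smallest closed subscheme through which they all factor. Over a field $K$, closures commute with base change to any $K$-scheme, and hence with products.\footnote{Let $A$ be a $K$-algebra and let $C\subset Y_A$ be closed. Expand the local equations of $C$ in a $K$-basis of $A$. The coefficients define a closed subscheme $C'\subset Y$, and a morphism $x$ factors through $C'$ if and only if $x_A$ factors through $C$.}

\subsection{Affine parts}

By Chevalley's theorem, $G_\aff$ is the unique smooth connected affine subgroup of $G$ with proper quotient. This description spreads out from a geometric generic point, so the abelian rank is a constructible function in families. Over a noetherian base it is therefore locally constant if and only if $a(G_k)=a(G_K)$ for all test rings. Recall that $G_\aff$ is generated by tori if and only if it has no nonzero homomorphism to $\Ga$ \cite[Lemma 2.6]{Cot}.

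\begin{lemma}\label{lemma:character}
Let $G$ be a group scheme over an algebraically closed field, let $N=G^0_\red$, and let $\chi\colon G_\aff\to\Ga$ be a nonzero homomorphism. Then $\ker\chi$ is normal in $N$, and $N/\ker\chi$ is a commutative extension of the abelian variety $A=N/G_\aff$ by $\Ga$. In positive characteristic, $G^0$ has a quotient $\Ga$.
\end{lemma}

\begin{proof}
The homomorphisms $G_\aff\to\Ga$ form a rational representation of $N$. It factors through $A$, so it is trivial. Thus $N/\ker\chi$ is a central extension of $A$ by $\Ga$. It is commutative because the commutator map $A\times A\to\Ga$ is constant.

In characteristic $p$, multiplication by $p$ on $N/\ker\chi$ factors through $A$. Its cokernel is a one-dimensional quotient of $\Ga$, so $N$ surjects onto $\Ga$. Finally, the $r$th relative Frobenius maps $G^0$ onto $N^{(p^r)}$ for large $r$.
\end{proof}

\subsection{Groups over a test ring}

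We use two theorems of Anantharaman. Over a test ring, a flat group scheme with affine generic fiber is affine \cite[2.3.1]{Ana}, and the quotient of a group scheme by a flat closed subgroup is a separated scheme \cite[4.C]{Ana}. Such quotients also exist over artin local rings \cite[VI$_{\mathrm A}$, 3.2]{SGA3}. Applying the first theorem to the closure of the affine part gives $a(G_k)\le a(G_K)$ for flat $G$.

The next lemma is known; see \cite[Appendice II]{Ana} and \cite[\S3]{PY}.

\begin{lemma}\label{lemma:normalization}
Let $G$ be a flat group scheme over a test ring $R$. After a finite extension of $R$, there is a finite homomorphism $N\to G$ with $N$ smooth, such that $N_K=(G_K)^0_\red$ and $N_k^0\to(G_k)^0_\red$ is an isogeny.
\end{lemma}

\begin{proof}
Extend $R$ so that $(G_K)^0_\red$ is a smooth subgroup, and let $N$ be the normalization of its closure. By the reduced fiber theorem \cite[Tag 09IL]{Stacks}, a further extension makes $N_k$ reduced. Then $N\times_RN$ is normal, so the group law lifts to $N$. The fibers of $N$ are geometrically reduced groups, so $N$ is smooth. The last claim follows by comparing dimensions.
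\end{proof}

In particular, every torus of $G_k$ is the image of a torus of $N_k$.

\section{Hom functors}

In this section we reduce representability to a question in dimension one and prove Theorem~\ref{theorem:pair}. Throughout, $S$ is affine and noetherian, $G$ is flat and pure, and $\sH=\uHom{S}(G,H)$.

\subsection{Formal homomorphisms}

The functor $\sH$ is an fppf sheaf and commutes with filtered colimits of rings. Its diagonal is a closed embedding \cite[Lemma 3.2(3)]{Cot}. Suppose that $A_2\to A_0$ is surjective, and either its kernel is nilpotent or $A_1\to A_0$ is also surjective. A flat scheme over $A_1\times_{A_0}A_2$ is then the pushout of its base changes, so
\begin{equation}\label{eq:glue}
\sH(A_1\times_{A_0}A_2)=\sH(A_1)\times_{\sH(A_0)}\sH(A_2).
\end{equation}

Let $f$ be a formal homomorphism over a complete local ring $B$. A \emph{finite point} of $G$ is a $B$-morphism $x\colon F\to G_B$ with $F$ finite and flat over $B$. Since $F$ is a disjoint union of spectra of complete local rings, $f$ induces a morphism $f(x)\colon F\to H_B$. Similarly, for each closed point $y$ of the closed fiber, $f$ induces $f_y\colon\Spec\wh\sO_y\to H_B$, where $\sO_y=\sO_{G_B,y}$.

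Let $z_1,\dots,z_d\in\sO_y$ lift a system of parameters of the closed fiber at $y$. That fiber is Cohen--Macaulay, so
\[
F_{y,n}=\Spec\wh\sO_y/(z_1^n,\dots,z_d^n)
\]
is a finite point. The $F_{y,n}$ have closure $\Spec\wh\sO_y$ in $\Spec\wh\sO_y$. By purity, the finite points have closure $G_B$ in $G_B$.

\begin{lemma}\label{lemma:generic}
Let $f$ be a formal homomorphism over a complete local domain $D$, and let $K'$ be a field containing $D$. Suppose that $\varphi\in\sH(K')$ satisfies $\varphi\circ x_{K'}=f(x)_{K'}$ for every finite point $x$. Then $f$ is algebraic. In particular, algebraicity can be checked after a local injection of complete local domains.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $D$. Finite points are flat over $D$, so the $x_K$ have closure $G_K$. This persists over $K'\otimes_KK'$, so the two pullbacks of $\varphi$ to that ring agree. Thus $\varphi$ descends to $K$.

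The morphisms $\varphi$ and $f_y$ agree on all $(F_{y,n})_K$, hence on $\Spec(\wh\sO_y\otimes_DK)$. The two pullbacks of $f_y$ to the flat $D$-algebra $\wh\sO_y\otimes_{\sO_y}\wh\sO_y$ therefore agree over $K$, and so they agree. Hence $f_y$ descends to $\Spec\sO_y$, and $\varphi$ extends to a neighborhood of $y$. By flatness and separatedness, these extensions glue over an open $W\subset G_D$ containing the closed fiber.

By purity $W$ is fiberwise dense, so multiplication $W\times_DW\to G_D$ is faithfully flat. The morphism $(v,w)\mapsto\varphi(v)\varphi(w)$ descends along it to a homomorphism $G_D\to H_D$, as all the necessary identities can be checked over $K$. This homomorphism induces every $f_y$, so it algebraizes $f$.
\end{proof}

\subsection{Deformations}

The next lemma replaces obstruction theory. It applies even when $H$ is not flat.

\begin{lemma}\label{lemma:extension}
Let $f\in\sH(A)$, let $D$ be an $A$-algebra, and let the $S$-algebra $A'$ be a square-zero extension of $A$ by the module $D$. There is an affine homomorphism of $D$-group schemes $E\to G_D$ with the following properties.
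\begin{enumerate}
\item Over any field, its kernel is the vector group $\Lie H$.
\item For every $D$-algebra $D'$, its homomorphic sections over $D'$ correspond naturally to the lifts of $f$ to the pushout of $A'$ along $D\to D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'$ be a flat $A'$-scheme with reduction $Y$, and let $g\colon Y\to H$ be an $S$-morphism. The ideal of $Y$ in $Y'$ is $\sO_Y\otimes_AD$. Any quasi-coherent $\sO_Y\otimes_AD$-algebra $\mathscr C$ thus gives, by pushout, a square-zero extension of $Y$ by $\mathscr C$. Let $P(g)(\mathscr C)$ be the set of extensions of $g$ to it.

Locally, $g$ lands in an affine open $\Spec\sO_S[z_1,\dots,z_m]/(h_1,\dots,h_r)$ of $H$. Choose lifts $z_i'$ of the $g^*z_i$ to $Y'$. The extensions of $g$ are then given by $z_i\mapsto z_i'+c_i$, where the $c_i\in\mathscr C$ satisfy
\[
h_j(z')+\sum_i g^*(\partial h_j/\partial z_i)\,c_i=0\qquad(1\le j\le r).
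\]
These equations show that $P(g)$ is an affine finitely presented $Y_D$-scheme, whose formation commutes with pullback along morphisms of flat $A'$-schemes.

The group law of $H$ gives maps $P(g_1)\times_{Y_D}P(g_2)\to P(g_1g_2)$ and $P(g)\to P(g^{-1})$, and a section of $P(1)$, satisfying the group axioms. Take $Y'=G_{A'}$ and $E=P(f)$. Since $f\circ m_G=(f\circ\mathrm{pr}_1)(f\circ\mathrm{pr}_2)$, these maps make $E\to G_D$ a homomorphism. Its kernel is $P(1)$, which gives (1). Its sections over $D'$ are the lifts of $f$ as a morphism of schemes, and a section is multiplicative exactly when the lift is. This gives (2).
\end{proof}

\begin{prop}\label{prop:dim-one}
Let $f$ be a non-algebraic formal homomorphism over a complete local ring. Then $f$ remains non-algebraic over some one-dimensional quotient $B$ such that $D=B_\red$ is a domain. Moreover, there is a non-algebraic formal homomorphism over $D$ from $G_D$ to a $D$-group scheme $H_1$ which either equals $H_D$ or admits an affine homomorphism to $G_D$.
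\end{prop}

\begin{proof}
Choose a quotient $B$ over which $f$ is not algebraic, but such that $f$ is algebraic over every proper quotient of $B$. Then $\dim B>0$, and the algebraizations over proper quotients are compatible by uniqueness. By \eqref{eq:glue}, two nonzero ideals of $B$ have nonzero intersection. Thus $B$ has a single associated prime $\mathfrak p$, its nilradical. Put $D=B/\mathfrak p$.

If $\mathfrak p=0$, put $H_1=H_D$ and $\sigma=f$. Otherwise, choose an ideal $I\subset\mathfrak p$ isomorphic to $D$ as a module; then $I^2=0$. Apply Lemma~\ref{lemma:extension} to $B\to B/I$ and the algebraization of $f$ over $B/I$, and put $H_1=E$. For each nonzero ideal $\mathfrak a\subset D$, the algebraization over $B/\mathfrak aI$ gives a splitting of $E\to G_D$ over $D/\mathfrak a$. These splittings are compatible, so they define a formal homomorphism $\sigma$ from $G_D$ to $E$. An algebraization of $\sigma$ would be a splitting, by uniqueness, and would therefore algebraize $f$.

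In both cases $\sigma$ is algebraic over every proper quotient of $D$, but not over $D$. It remains to exclude $\dim D\ge2$.

Both $G_D$ and $H_1$ are defined over a finitely generated subring of $D$. There are only countably many finite type algebras over that subring, and countably many homomorphisms over each. Hence there are countably many finite type $D$-schemes $Z_j$, carrying homomorphisms $\psi_j$ from $G$ to $H_1$, such that every homomorphism over a $D$-field is a pullback of some $\psi_j$. Let $Z_j'\subset Z_j$ be the closed subscheme on which $\psi_j\circ x=\sigma(x)$ for all finite points $x$ of $G_D$. Every height one prime $\mathfrak q$ lies in the image of some $Z_j'$, because $\sigma$ is algebraic over $D/\mathfrak q$.

Suppose $\dim D\ge2$. The maximal ideal is the union of the height one primes and equals none of them. By countable prime avoidance in complete local rings \cite{SV}, there are uncountably many such primes. So the image of some $Z_j'$ contains infinitely many. This image is dense and constructible, so it contains the generic point. Lemma~\ref{lemma:generic} now shows that $\sigma$ is algebraic, a contradiction.
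\end{proof}

\subsection{Criteria for representability}

Consider the following condition.
\begin{itemize}
\item[$(*)$] For each $s\in S$, either $k(s)$ has characteristic $0$, or $(G_{\ov s})_\aff$ is generated by tori, or $\Lie H_s=0$.
\end{itemize}
The next lemma is a uniform bound on the complexity of deformations. As in \cite{vdDS}, it is convenient to express the bound using an ultraproduct.

\begin{lemma}\label{lemma:bounded}
Assume $(*)$, and let $f\in\sH(A)$. For $i\in I$, let $k_i$ be an algebraically closed field over $A$, let the $S$-algebra $A_i$ be a square-zero extension of $A$ by $k_i$, and let $f_i\in\sH(A_i)$ lift $f$. For $J\subset I$, let $A_J$ be the fiber product over $A$ of the $A_i$ with $i\in J$. Then every ultrafilter on $I$ contains a set $J$ such that some element of $\sH(A_J)$ induces $f_i$ for all $i\in J$.
\end{lemma}

\begin{proof}
Put $D_J=\prod_{i\in J}k_i$. Apply Lemma~\ref{lemma:extension} to $A_I$ to obtain $E\to G_{D_I}$. The $f_i$ correspond to splittings $\sigma_i$ over $k_i$.

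Let $k=\varinjlim D_J$, with $J$ running through the ultrafilter. This is an algebraically closed field. ``Almost all $i$'' will mean all $i$ in some member of the ultrafilter. Finitely presented objects over $k$ descend to some $D_J$, and so induce objects over almost all $k_i$. Constructible subsets of $\Spec D_J$ are defined by idempotents. Hence a constructible property \cite[IV$_3$, \S9]{EGA}, such as equality of two morphisms, holds over $k$ if and only if it holds over almost all $k_i$.

Call a family of morphisms over the $k_i$ \emph{bounded} if, for almost all $i$, it is induced by one morphism over $k$. Products of bounded families with values in $E$ are bounded. By descent, boundedness can be checked after pullback along a faithfully flat morphism of finite type $k$-schemes. It is enough to prove that $(\sigma_i)$ is bounded: the resulting $k$-morphism is then a splitting, and it descends to a splitting over some $D_J$.

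The map $E_k\to G_k$ is faithfully flat, since this is true over each $k_i$. One of the three alternatives in $(*)$ holds for almost all $i$. In the third case $E_k\to G_k$ is an isomorphism and we are done.

In the other cases put $L=(G_k)_\aff$. It induces $(G_{k_i})_\aff$ for almost all $i$. In the second case $L$ has no quotient $\Ga$, so it is generated by images of $\Gm$. In the first case it is generated by images of $\Gm$ and $\Ga$. Let $\lambda\colon\Lambda\to L$ be one of these one-parameter subgroups. Then $\sigma_i\circ\lambda$ defines a splitting of $E_\lambda=E_k\times_{G_k}\Lambda$ over $k_i$, and $E_\lambda$ is an extension of $\Lambda$ by a vector group $V$.

If $\Lambda=\Gm$, a maximal torus of $E_\lambda$ gives a splitting over $k$. Every splitting over $k_i$ is conjugate to it by some $v_i\in V(k_i)$, and $(v_i)$ defines a point of $V(k)$. If $\Lambda=\Ga$, then almost all $k_i$ have characteristic $0$ and $E_\lambda$ is unipotent. The splittings then have the form $x\mapsto\exp(xX_i)$, and $(X_i)$ defines an element of $\Lie E_\lambda$. Either way, $(\sigma_i\circ\lambda)$ is bounded.

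Some product of such one-parameter subgroups dominates $L$. Let $Y$ be a nonempty open subscheme of this product which is flat over $L$. Multiplication $Y\times Y\to L$ is faithfully flat, and the pullback of $(\sigma_i)$ along it is bounded. So $(\sigma_i|_L)$ is induced by a splitting $\tau\colon L\to E_k$.

Put $X=G_k/L$ and $\ov E=E_k/\tau(L)$. Then $E_k=\ov E\times_XG_k$, so $\ov E\to X$ is affine. For almost all $i$, the section $\sigma_i$ is $L$-equivariant and descends to a section $\ov\sigma_i$ of $\ov E\to X$. Embed $\ov E$ as a closed subscheme of $\Spec_X\mathrm{Sym}\,\mathscr F$ with $\mathscr F$ coherent. Since $X$ is proper, $\Hom(\mathscr F,\sO_X)$ has a finite basis, which remains a basis over almost all $k_i$ \cite[III$_2$, 7.7.8]{EGA}. The coordinates of the $\ov\sigma_i$ in this basis define elements of $k$. Thus $(\ov\sigma_i)$ is bounded, and so is $(\sigma_i)$.
\end{proof}

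\begin{theorem}\label{theorem:criterion}
Suppose that $S$ is excellent, that $(*)$ holds, and that all formal homomorphisms from $G$ to $H$ are algebraic. Then $\sH$ is a separated algebraic space, locally of finite type over $S$. It is a scheme if $G$ is smooth with connected fibers.
\end{theorem}

\begin{proof}
We apply Artin's criterion in the form \cite[Tag 07Y1]{Stacks}. It requires a limit-preserving sheaf with representable diagonal, the Rim--Schlessinger condition, effectivity, finite-dimensional tangent spaces, and openness of versality. In view of \eqref{eq:glue}, only the last two remain.

The tangent space at a point of $\sH(\kappa)$, with $\kappa$ a field, is a subspace of $V=\Lie H_\kappa\otimes\Gamma(G_\kappa,\sO)$. Given any sequence of tangent vectors, apply Lemma~\ref{lemma:bounded} with $k_i=\ov\kappa$ and a non-principal ultrafilter. Infinitely many terms of the sequence come from a single element of $V\otimes_\kappa\prod_{i\in J}\ov\kappa$, so they span a finite-dimensional space. Hence the tangent space is finite-dimensional.

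For openness of versality we follow the method of \cite[Tag 0CXU]{Stacks}; see also \cite{Hall}. Let $U=\Spec A$ be of finite type over $S$, and let $f\in\sH(A)$ be versal at a finite type point $u_0$. Let $\Sigma$ be the set of finite type points at which $f$ is not versal. Suppose that $u_0$ lies in an irreducible component $Z$ of $\ov\Sigma$. Choose an ultrafilter on $\Sigma\cap Z$ containing the traces of all nonempty opens of $Z$.

For $u\in\Sigma\cap Z$, non-versality gives a small extension $C_u'\to C_u$ of artin local $S$-algebras with residue field $k(u)$, a map $A\to C_u$ centered at $u$, and a lift $g_u\in\sH(C_u')$ of $f_{C_u}$. The lift $g_u$ is not induced by any lift $A\to C_u'$ of $A\to C_u$. By \eqref{eq:glue}, $f$ and $g_u$ define a point of $\sH(A\times_{C_u}C_u')$. Let $A_u$ be the pushout of this extension of $A$ along $k(u)\subset\ov{k(u)}$. A linear retraction $\ov{k(u)}\to k(u)$ gives a ring retraction $A_u\to A\times_{C_u}C_u'$.

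By Lemma~\ref{lemma:bounded}, the lifts over the $A_u$ with $u\in J$ come from $\sH(A_J)$, for some $J$ in the ultrafilter. They therefore come from some $f'\in\sH(A')$, where $A'\subset A_J$ is a finite type $S$-subalgebra surjecting onto $A$. Put $U'=\Spec A'$, a square-zero thickening of $U$.

The morphism of finite type $S$-schemes $U\times_\sH U'\to U'$ has a tautological section over $U$. By versality and \cite[Tag 02HX]{Stacks}, it is smooth at the image of $u_0$. So the section extends to $U'$ near $u_0$. In other words, over a neighborhood of $u_0$ there is a retraction $U'\to U$ pulling $f$ back to $f'$. This neighborhood contains some $u\in J$. Composing the retraction with $\Spec C_u'\to\Spec A_u\to U'$ gives a lift $A\to C_u'$ inducing $g_u$, a contradiction.

Finally, let $G$ be smooth with connected fibers, and let $X\subset\sH$ be a quasi-compact open. Pointed morphisms to $H$ from the $n$th infinitesimal neighborhood of the identity of $G$ form an affine $S$-scheme $J_n$. The closed subspaces $X\times_{J_n}X$ of $X\times_SX$ decrease, so they stabilize. On the limit, the equalizer of the two universal homomorphisms contains a neighborhood of the identity section, hence all of $G$. Thus $X\to J_n$ is a monomorphism of finite type for large $n$, and $X$ is a scheme \cite[Tag 0418]{Stacks}.
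\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:pair}]
Necessity was noted in the introduction. For sufficiency we can take $S$ affine. By Proposition~\ref{prop:dim-one} and Theorem~\ref{theorem:criterion}, we need only check $(*)$.

Suppose that $(*)$ fails at $s$, and let $k=\ov{k(s)}$, of characteristic $p>0$. By Lemma~\ref{lemma:character} and our hypothesis, $G_k$ is connected and has a surjection $\psi$ onto $\Ga$. Choose $0\ne v\in\Lie H_k$. Then
\[
g\longmapsto1+\epsilon v\sum_{i\ge0}t^i\psi(g)^{p^i}
\]
is a formal homomorphism over the one-dimensional ring $k[\![t]\!][\epsilon]/(\epsilon^2)$. An algebraization would be trivial modulo $\epsilon$, so it would be given by an element of $\Lie H_k\otimes\Gamma(G_k,\sO)\otimes k[\![t]\!]$. This is impossible, because the $\psi^{p^i}$ are linearly independent.
\end{proof}

\section{Results over a discrete valuation ring}

In this section we describe formal homomorphisms over a test ring, first for $\Gm$ and then for general sources.

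\subsection{Cocharacters}

We use three facts about tori. A homomorphism from a torus to the special fiber of a smooth group lifts to a formal homomorphism \cite[IX, 3.6]{SGA3}. A formal homomorphism from a torus is trivial if it is trivial on the special fiber \cite[IX, 3.5]{SGA3}. A formal homomorphism from a split torus to an affine group is algebraic \cite[IX, 7.1]{SGA3}.

\begin{lemma}\label{lemma:cochar}
An $S$-group scheme $H$ has no toric degeneration if and only if all formal homomorphisms from $\Gm$ to $H$ over test rings are algebraic. This is the case if $H$ has affine fibers, or has no nontrivial tori in its geometric fibers, or is flat with locally constant abelian rank.
\end{lemma}

\begin{proof}
Fix a test ring $R$. The inclusion in the definition is unaffected by finite extensions of $R$, and so is algebraicity of a given formal homomorphism (Lemma~\ref{lemma:generic}). We can therefore assume that $(H_K)_\red$ is a smooth subgroup and that the affine part is defined over $K$. Let $H_1$ and $L$ be the closures of these two subgroups. Then $L$ is affine, and it is normal in $H_1$.

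Suppose that all tori of $(H_1)_k$ lie in $L_k$. A formal cocharacter of $H$ factors through $\wh H_1$, because $\wh\Gm$ is flat and reduced. Its image in $H_1/L$ is trivial on the special fiber, hence trivial. So it factors through $\wh L$ and is algebraic.

Conversely, suppose that formal cocharacters are algebraic, and take $N\to H_1$ as in Lemma~\ref{lemma:normalization}. Every cocharacter of $N_k$ lifts formally to $N$. The image of this lift in $H$ is algebraic, so it factors through $L$. Hence every torus of $(H_1)_k$ lies in $L_k$.

If $H_K$ is affine, then $\dim L_k=\dim(H_1)_k$. If $H_R$ is flat and $a(H_k)=a(H_K)$, then $L_k$ is affine of dimension $\dim(H_k)_\aff$. In both cases $L_k$ contains every torus of $(H_1)_k$. The remaining case is clear.
\end{proof}

\subsection{Phantom covers}

The following theorem is the main step in the proof of Theorem~\ref{theorem:main}.

\begin{theorem}\label{theorem:phantom}
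Let $G$ and $H$ be group schemes over a test ring $R$. Suppose that $G$ is flat and pure, that $a(G_k)=a(G_K)$, that $(G_k)_\aff$ is generated by tori, and that $H$ has no toric degeneration. Let $f\colon\wh G\to\wh H$ be a formal homomorphism. After a finite extension of $R$, there are a phantom cover $G'\to G$ and a homomorphism $G'\to H$ which induces $f$ under the identification $\wh{G'}=\wh G$.
\end{theorem}

\begin{proof}
Let $s=(\mathrm{id},f)\colon\wh G\to\wh G\times\wh H$ be the formal graph.

\emph{Step 1: the affine directions.} Extend $R$ and take $N\to G$ as in Lemma~\ref{lemma:normalization}. Choose finitely many cocharacters of $N_k$ whose images generate $(G_k)_\aff$. They lift formally to $N$. Since $N$ has constant abelian rank, Lemma~\ref{lemma:cochar} shows that the lifts are algebraic. Let $\lambda_j\colon\Gm\to G$ be their images. By the same lemma, $f\circ\wh\lambda_j$ algebraizes to some $\mu_j\colon\Gm\to H$.

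Let $P_K\subset(G\times H)_K$ be the subgroup generated by the $(\lambda_j,\mu_j)$. It is smooth, connected and affine, so its closure $P$ is flat and affine. We claim that
\begin{equation}\label{eq:dim}
\dim P_K\le\dim G_K-a(G_K).
\end{equation}
Some product $(\lambda,\mu)\colon Y=\Gm^r\to G\times H$ of the $(\lambda_j,\mu_j)$ dominates $P_K$, and $\wh\mu=f\circ\wh\lambda$. Let $y\in Y(R)$. On the closed subscheme $\lambda^{-1}(\lambda(y))$, the morphism $\mu$ equals $\mu(y)$ modulo every power of $t$. So it equals $\mu(y)$ on a neighborhood of the special fiber. Thus the fibers of $\lambda_K$ and of $(\lambda,\mu)_K$ through $y_K$ agree near $y_K$. Since $Y(R)$ is dense in $Y_K$, the images of these two morphisms have the same dimension. The image of $\lambda_K$ lies in the affine part, and \eqref{eq:dim} follows.

\emph{Step 2: the proper directions.} Let $q\colon G\times H\to Q=(G\times H)/P$ be the quotient map. Put $\mathfrak L'=s^{-1}(\wh P)$, and let $\mathfrak L\subset\mathfrak L'$ be obtained by killing $t$-power torsion. Then $\mathfrak L$ is a flat closed formal subgroup of $\wh G$. Every $\wh\lambda_j$ factors through $\mathfrak L$, so $\mathfrak L_k\supset(G_k)_\aff$. On the other hand $\mathfrak L'_k$ is affine, since $s$ embeds it in $P_k$. Hence $\mathfrak L'_k/\mathfrak L_k$ is finite, and $G_k/\mathfrak L_k$ is proper of dimension $a(G_k)$.

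Let $X_n$ be the quotient of $G$ by $\mathfrak L$ over $R/t^n$. The $X_n$ are proper and compatible with reduction. The morphisms $X_n\to Q$ induced by $q\circ s$ are proper and quasi-finite, hence finite. The direct images of the $\sO_{X_n}$ therefore form a coherent sheaf on $\wh Q$ with proper support. By Grothendieck's existence theorem \cite[III$_1$, 5.1.4]{EGA}, it is the completion of a coherent sheaf on $Q$ with proper support. Let $Z$ be the schematic support of that sheaf. Then $q\circ s$ factors through $\wh Z$, and $\dim Z_K\le\dim Z_k=a(G_k)$. With \eqref{eq:dim}, this gives
\begin{equation}\label{eq:dim2}
\dim q^{-1}(Z)_K\le a(G_k)+\dim P_K\le\dim G_K.
\end{equation}

\emph{Step 3: the closure of the graph.} Let $\Gamma\subset G\times H$ be the closure of the morphisms $(x,f(x))$, where $x$ runs over all finite points of $G$. Equivalently, $\Gamma$ is the closure of the graphs $s_y\colon\Spec\wh\sO_y\to G\times H$ of the $f_y$. It is flat, its completion contains the image of $s$, and $\Gamma_K$ is the closure of the $(x,f(x))_K$. Finite points are stable under inversion and under the product $x_1x_2\colon F_1\times F_2\to G$. So $\Gamma_K$, and hence $\Gamma$, is a subgroup.

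Let $\pi\colon\Gamma\to G$ be the projection. The $x_K$ have closure $G_K$, so $\pi_K$ is faithfully flat. Since $\Gamma\subset q^{-1}(Z)$, it is finite by \eqref{eq:dim2}. We claim that it is \'etale.

Let $\gamma$ be a generic point of $\Gamma_K$. Put $O=\sO_{G,\pi(\gamma)}$ and $O'=\sO_{\Gamma,\gamma}$. These are artin local rings, and $O'$ is free over $O$. Let $\mathfrak n$ be the maximal ideal of $O$. By flatness, an associated point $\eta$ of $\Spec\wh\sO_y$ lies over a generic point of $G_K$, so $s_y(\eta)$ is a generic point of $\Gamma_K$. The map
\[
O'\longrightarrow\prod_{s_y(\eta)=\gamma}C_\eta,\qquad C_\eta=(\wh\sO_y)_\eta,
\]
is injective. Indeed, consider the ideal of sections of $\sO_\Gamma$ whose germ at $\gamma$ lies in the kernel and whose germs at the other generic points vanish. Its pullback along each $s_y$ vanishes at all associated points, so the ideal is zero by minimality of $\Gamma$.

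Since $G$ is excellent, each $C_\eta/\mathfrak nC_\eta$ is geometrically reduced over $O/\mathfrak n$. Choose $0\ne e\in O$ with $e\mathfrak n=0$. A nilpotent element $\nu\in O'$ maps into every $\mathfrak nC_\eta$, so $e\nu=0$. By freeness, $\nu\in\mathfrak nO'$. Thus $O'/\mathfrak nO'$ is a field. It embeds into some $C_\eta/\mathfrak nC_\eta$, so it is separable over $O/\mathfrak n$. Hence the homomorphism $\pi_K$ is \'etale at $\gamma$, and so everywhere.

\emph{Step 4: dilatation.} Choose $m\ge0$ such that $t^m$ kills $\Omega_{\Gamma/G}$, and put $n=m+1$. Let $\mathscr J$ be the ideal in $\Gamma$ of the closed subgroup $s(G_{R/t^n})\subset\Gamma_{R/t^n}$, and let $G'=\Spec_\Gamma\sO_\Gamma[\mathscr J/t^n]$. A point of $\Gamma$ with values in a flat $R$-scheme lifts to $G'$ exactly when it lies in that subgroup modulo $t^n$. So $G'$ is a flat group scheme with $G'_K=\Gamma_K$. For dilatations along formal subgroups in the affine case, see \cite{HS}.

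Let $\Spec C\subset\Gamma$ be an affine open, and let $\Spec C'$ be its preimage in $G'$. Let $I\subset\wh C$ be the ideal of the section $s$, so $\mathscr J\wh C=(t^n)+I$. The module $I/I^2=s^*\Omega_{\Gamma/G}$ is killed by $t^m$. Therefore
\[
t^mI\wh{C'}\subset I^2\wh{C'}\subset t^{2n}\wh{C'},\qquad\text{and so}\qquad I\wh{C'}\subset t^{n+1}\wh{C'}.
\]
If $j\in\mathscr J$ is written as $t^nc+x$ with $c\in\wh C$ and $x\in I$, it follows that $j/t^n\equiv c$ modulo $t$. Thus we have a surjection $\wh C/(I,t)\to C'/t$. It has a left inverse, because $C\to\wh C/I$ extends to $C'$ by flatness of $\wh C/I$. Hence $G'_k\to G_k$ is an isomorphism.

By flatness $\wh{G'}\to\wh G$ is an isomorphism, and its inverse lifts $s$. So the projection $G'\to H$ induces $f$. Finally, every component of $G'_K$ meets the image of some $(x,f(x))_K$, and $(x,f(x))$ lifts to $G'$. Thus $G'$ is pure.
\end{proof}

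\begin{lemma}\label{lemma:cartan}
Over a noetherian base, a group scheme $G$ as in Theorem~\ref{theorem:cartan} satisfies \textup{(a)--(d)}.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are clear. The Cartan subgroups of $(G_{\ov s})_\aff$ are tori, and they surject onto the Cartan subgroups of any quotient \cite[11.14]{Bor}. So there is no quotient $\Ga$, which gives (c).

Let $G'\to G$ be a phantom cover over a test ring. Then $G'$ is smooth, and $G'\to G$ is \'etale because it is an isomorphism on Lie algebras. The irreducible components of $G'$ are disjoint and all meet the connected special fiber, so $G'_K$ is connected. Hence $G'_K\to G_K$ is an isogeny with central kernel. It suffices to show that this kernel is trivial.

By Lemma~\ref{lemma:cochar} and uniqueness, a maximal torus of $G'_k$ lifts to a homomorphism $T\to G'$ from a split torus. Both this map and its composite to $G$ are closed embeddings, by \cite[IX, 6.8]{SGA3} and \cite[5.3.5]{Con}. The centralizers of $T_K$ in $G'_K$ and $G_K$ are smooth, of dimension equal to the rank of $(\Lie G)^T$. They are connected, since over $\ov K$ a smooth connected group is generated by its affine part and a connected central subgroup \cite[Lemma 2.7]{Cot}.

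Let $Z'$ and $Z$ be the closures of these centralizers. Their special fibers lie in the smooth connected group $Z_{G_k}(T_k)$ and have its dimension, so they equal it. Thus $Z'/T$ and $Z/T$ are connected with proper special fiber, and so they are proper \cite[III$_1$, \S5.5]{EGA}. The map $Z'/T\to Z/T$ is then finite \'etale of degree one. Hence $Z'\to Z$ is an isomorphism. The kernel of $G'_K\to G_K$ lies in $Z'_K$, so it is trivial.
\end{proof}

\section{Results over a general base}

We now prove Theorems~\ref{theorem:main} and~\ref{theorem:cartan}, and then give two examples.

\subsection{Global representability}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\textup{(1)} and \textup{(2)}]
For (2) we can take $S$ affine. Condition (c) implies $(*)$, so by Theorem~\ref{theorem:criterion} it suffices to algebraize formal homomorphisms. By Proposition~\ref{prop:dim-one}, we need only do so over a one-dimensional complete local domain $D$, for a target $H_1$ which equals $H_D$ or has an affine homomorphism to $G_D$.

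In both cases $H_1$ has no toric degeneration. To see this in the second case, take a formal cocharacter of $H_1$ over a test ring. Its image in $G$ is algebraic, by (b) and Lemma~\ref{lemma:cochar}. It therefore factors through the affine group $H_1\times_G\Gm$, and so it is algebraic.

The normalization of $D$ is a complete DVR, so $D$ has a local injection into a test ring. By Theorem~\ref{theorem:phantom} and (d), the formal homomorphism is algebraic over a finite extension of this ring. By Lemma~\ref{lemma:generic}, it is algebraic over $D$. This proves (2).

The group $\Gm$ satisfies (a)--(d) by Lemma~\ref{lemma:cartan}. So (1) follows from (2) and Lemma~\ref{lemma:cochar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cartan}]
We can take $S$ affine and the relevant abelian ranks constant. The conditions on the fibers are constructible, as one sees by spreading out the affine part, a maximal torus and its centralizer from a geometric generic point. By \cite[IV$_3$, 8.3.4, 11.2.6; IV$_4$, 17.7.8]{EGA}, the groups and all hypotheses descend to a scheme of finite type over $\mathbf Z$. There Theorem~\ref{theorem:main}(2) applies, by Lemmas~\ref{lemma:cochar} and~\ref{lemma:cartan}.
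\end{proof}

\subsection{Necessity}

We prove Theorem~\ref{theorem:main}(3) in four lemmas. In this subsection $G$ is flat, and we assume the following: for every test ring $R$ and every flat $R$-group scheme $H$ of constant abelian rank, every formal homomorphism from $G_R$ to $H$ over $R$ has a unique algebraization. We must deduce (a)--(d).

\begin{lemma}\label{lemma:nec-c}
$G$ satisfies \textup{(c)}.
\end{lemma}

\begin{proof}
Replace $G$ by a geometric fiber, over a field $k$, and put $R=k[\![t]\!]$. Suppose that $\chi\colon G_\aff\to\Ga$ is a nonzero homomorphism. We first construct a non-algebraic formal homomorphism from $G^0_R$ to a smooth $R$-group $H_0$ of constant abelian rank.

In characteristic $p$, Lemma~\ref{lemma:character} gives a surjection $\psi\colon G^0\to\Ga$. Take $H_0=\Ga$ and the formal homomorphism $\sum_it^i\psi^{p^i}$.

In characteristic $0$, the same lemma shows that $G^0/\ker\chi$ is a commutative extension of an abelian variety $A$ by $\Ga$. Over each $R/t^n$, push it out along $x\mapsto\exp(tx)$ to get an extension of $A$ by $\Gm$. Such extensions have no nontrivial automorphisms and are classified by the dual abelian variety. So this system comes from an extension $H_0$ of $A_R$ by $\Gm$. We obtain a formal homomorphism from $G^0_R$ to $H_0$ whose restriction to $G_\aff$ is $\exp(t\chi)$. The powers of $\chi$ are linearly independent, so this series does not lie in $k[G_\aff]\otimes_kR$. Hence the formal homomorphism is not algebraic.

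Let $\Pi=G/G^0$. A choice of coset representatives, including $1$, gives the Kaloujnine--Krasner homomorphism $G\to(G^0)^\Pi\rtimes\Pi$. On $G^0$, one of its coordinates is the identity map. So the induced formal homomorphism from $G_R$ to $H_0^\Pi\rtimes\Pi$ is not algebraic, a contradiction.
\end{proof}

The next proof carries Raynaud's extension over from semi-abelian schemes to flat groups.

\begin{lemma}\label{lemma:nec-b}
$G$ satisfies \textup{(b)}.
\end{lemma}

\begin{proof}
Work over a test ring $R$, making finite extensions as needed. We must show $a(G_K)\le a(G_k)$. There is a connected affine normal subgroup $L_K\subset G_K$ with smooth proper quotient: divide first by a large Frobenius kernel if $K$ has positive characteristic, and then by the affine part. Let $L$ be its closure, which is affine.

Let $A$ be the abelian variety $(G_K/L_K)^0$, and let $G_1$ be its closure in $G/L$. Take $N\to G_1$ as in Lemma~\ref{lemma:normalization}, and let $N^0\subset N$ be the open subgroup with connected fibers. The affine part of $N_k$ is commutative, and it is generated by tori by Lemma~\ref{lemma:nec-c}. So $N^0$ is a semi-abelian scheme.

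We claim that $G_1/C$ is smooth for some quasi-finite flat closed subgroup $C\subset G_1$ which is normal in $G/L$. If $k$ has characteristic $0$, take $C=1$. Otherwise let $p$ be its characteristic. Choose a Frobenius kernel of $(G_1)_k$ which generates $(G_1)_k^0$ together with the image of $N_k^0$. Choose a finite point $x\colon F\to G_1$ of the form $F_{y,n}$, with $y$ the identity, whose special fiber contains this Frobenius kernel.

If $I$ is the augmentation ideal at $y$, then $[p]^*I\subset pI+I^2$. So $p^rx$ tends $t$-adically to the identity. Near the identity section, $\sO_N$ is generated over $\sO_{G_1}$ by finitely many elements of $\sO_{G_1}[1/t]$. Hence $p^rx$ lifts to $N^0(F)$ for large $r$. Since $[p^r]$ is faithfully flat on $N^0$, there are a faithfully flat $F'\to F$ and a point $z\in N^0(F')$ with $p^r(x-z)=0$ in $G_1(F')$. As $F'$ is flat over $R$, the point $x-z$ lies in the closure $C$ of $A[p^r]$. It follows that $(G_1/C)_k^0$ is the image of $N_k^0$. So it is smooth, proving the claim.

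Put $\ov G=(G/L)/C$. Let $M\subset G_1/C$ be the open subgroup with connected fibers, a semi-abelian scheme. Its Raynaud extension $\widetilde M$ is an extension of an abelian scheme by a torus, and has the same completion as $M$ \cite[II, \S1]{FC}. The quotient $\Phi$ of the completion of $\ov G$ by $\wh M$ is a finite flat group scheme. The quotient map has a section as a map of formal schemes, because $M$ is smooth and $k$ is algebraically closed.

The completion of $\ov G$ is therefore $\wh M\times\Phi$, with group law given by a cocycle $\Phi\times\Phi\to\wh M$ and a formal automorphism of $\widetilde M$ over $\Phi$. The cocycle algebraizes with values in $\widetilde M$, since $\Phi$ is finite. The automorphism algebraizes by Theorem~\ref{theorem:cartan}. These data define a group law on $H=\widetilde M\times\Phi$, the axioms holding by uniqueness. The group $H$ is flat, has constant abelian rank $a(G_k)$, and has the same completion as $\ov G$.

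By assumption, $\wh G\to\wh H$ comes from a homomorphism $f\colon G\to H$. Since $L$ is irreducible, it is pure, so $f$ kills $L$. Semicontinuity along the identity section gives $\dim\ker f_K\le\dim\ker f_k=\dim L_K$. Thus $L_K$ has finite index in $\ker f_K$, which is therefore affine. Hence $a(G_K)\le a(H_K)=a(G_k)$.
\end{proof}

The next argument is a variant of \cite[Example 5.5]{Cot}.

\begin{lemma}\label{lemma:nec-a}
$G$ satisfies \textup{(a)}.
\end{lemma}

\begin{proof}
Suppose not. Then there is a test ring $R$ such that $\Pi=\pi_0(G_K)$ is constant and some component of $G_K$ is closed in $G_R$. The components whose closures meet $G_k$ are those containing a point with values in a finite extension of $R$. They form a proper subgroup $\Pi'\subset\Pi$.

Let $V=\mathbf F_2[\Pi/\Pi']$, and let $v\in V$ be the basis vector of the trivial coset. Glue $G_R$ to $V\rtimes G_K$ along the open subgroup $G_K$. This gives a flat $R$-group scheme $H$, which has constant abelian rank by Lemma~\ref{lemma:nec-b}. The inclusion of $G_K$ and its conjugate by $v$ agree exactly on the components in $\Pi'$. They extend to distinct homomorphisms $G_R\to H$ with the same completion, a contradiction.
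\end{proof}

\begin{lemma}\label{lemma:nec-d}
$G$ satisfies \textup{(d)}.
\end{lemma}

\begin{proof}
A phantom cover $G'\to G_R$ is an isomorphism on completions. It is therefore \'etale along the special fiber, and in particular along the identity section. So $G'$ has constant abelian rank by Lemma~\ref{lemma:nec-b}, and the formal inverse is algebraic. Both groups are pure, by Lemma~\ref{lemma:nec-a} and the definition, so uniqueness shows that the algebraization is an inverse.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\subsection{Further examples}

Cotner's twisted Heisenberg group \cite[Example 5.6]{Cot} has a phantom cover, given on the center by $z\mapsto z-t^pz^p$. This accounts for the failure of representability found there. Our first example shows that phantom covers also occur in characteristic $0$.

\begin{example}
Let $R=\mathbf C[\![t]\!]$ and $n\ge1$. Let $G_n$ and $G_n'$ be the smooth affine congruence subgroup schemes of level $t^n$ of $\PGL_2$ and $\SL_2$, respectively. Their special fibers are the vector groups $\mathfrak{pgl}_2$ and $\mathfrak{sl}_2$, and $\PGL_2$ acts on both by conjugation. The homomorphism
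\[
G'=\PGL_2\ltimes G_n'\longrightarrow G=\PGL_2\ltimes G_n
\]
is an isomorphism on special fibers and has degree $2$ on generic fibers. Its formal inverse is not algebraic. So $\uHom{R}(G,G')$ is not representable, although $G$ satisfies (a)--(c).

Consequently \cite[Example 5.12]{Cot}, which is stated for an arbitrary semisimple group $G_0$ in place of $\PGL_2$, needs an extra hypothesis. It is enough that $G_0$ be simply connected, since $G_0\times G_0$ then has no nontrivial \'etale isogeny from a connected group.
\end{example}

\begin{example}\label{example:comb}
We show that Theorem~\ref{theorem:pair} fails without its hypothesis on the fibers. Let $\Gamma=A_6$, and let $V$ be its absolutely simple module of dimension $4$ over $\mathbf F_3$. There are independent classes $e_1,e_2\in\mathrm{Ext}^1_\Gamma(V,\mathbf F_3)$.\footnote{Take the sum-zero submodules of the two permutation modules of degree $6$. Each splits over its own point stabilizer $A_5$. It does not split over the other $A_5$, which is transitive and perfect: an invariant functional would extend to the permutation module, and so be a multiple of the sum.} For an element $\nu$ of an $\mathbf F_3$-algebra, let $M_\nu$ be the extension with class $e_1+\nu e_2$.

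Over a field, the $M_\nu$ are pairwise non-isomorphic. Each has a one-dimensional trivial socle, and its only proper nonzero quotient is $V$. For an endomorphism $\phi$ of $\Gamma$, write $M^\phi$ for the pullback of $M$ along $\phi$. If $\phi$ is trivial, then $\Hom_\Gamma(M_\nu,M_\mu^\phi)=0$. Otherwise $\phi$ is an automorphism, and every nonzero $\Gamma$-map $M_\nu\to M_\mu^\phi$ is an isomorphism.

Let $\lambda$ and $\mu$ be variables, put $S=\Spec\mathbf F_3(\lambda)[\mu]$, and consider the smooth affine $S$-groups
\[
G=M_\lambda\rtimes\Gamma,\qquad H=M_\mu\rtimes\Gamma.
\]
Over a connected affine $S$-scheme, a homomorphism $G\to H$ consists of an endomorphism $\phi$ of $\Gamma$, a cocycle $\Gamma\to M_\mu^\phi$, and an equivariant additive map $\sum_ia_i\circ\mathrm{Frob}^i$. Here the $a_i\colon M_{\lambda^{3^i}}\to M_\mu^\phi$ are linear $\Gamma$-maps, and all but finitely many vanish.

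Consider a formal homomorphism over a complete local $S$-algebra $B$. The elements $\lambda^{3^i}$ are distinct in the residue field. So $\Hom_\Gamma(M_{\lambda^{3^i}},M_\mu^\phi)$ vanishes over that field for all but at most one $i$. By induction on length, it vanishes for the same $i$ over every artinian quotient of $B$. Hence \emph{every formal homomorphism is algebraic}.

Now consider the section of $\uHom{S}(G,H)$ given by $G\to\Gamma\subset H$. The relative tangent space along it at $s\in S$ is
\[
Z^1(\Gamma,M_{\mu(s)})\oplus\bigoplus_{i\ge0}\Hom_\Gamma(M_{\lambda^{3^i}},M_{\mu(s)}).
\]
The first summand has constant dimension on a dense open of $S$. The second vanishes at the generic point, but not at any of the infinitely many points $\mu=\lambda^{3^i}$. So these dimensions are not the fiber dimensions of a coherent sheaf on $S$, and $\uHom{S}(G,H)$ is not representable.
\end{example}

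\end{document}
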